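\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Parallel Network Reliability Estimation through Level Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
Two-terminal reliability is the probability that one vertex reaches another when the links of a network fail independently. The known approximation schemes for this quantity on general graphs are sequential. We show that it can be approximated to relative error in $\mathsf{RNC}$, on arbitrary directed and undirected graphs, and that a configuration conditioned on the connection can be sampled within the same bounds.

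We sort the vertices into levels by their probability of reaching the target. A connection must cross every interval of levels, and each crossing is about as unlikely as the length of the interval predicts. This lets us assemble samples along a balanced binary tree with pools of polynomial size. The levels themselves are found by repeatedly doubling the range of probabilities that we can estimate. The method extends to any fixed number of terminals.
\end{abstract}

\section{Introduction}

Random subgraphs of a fixed graph model communication networks with faulty links, percolation in disordered media, and the spread of infections. The model has one parameter per link, but the probability of even a simple connection event is a sum over exponentially many subgraphs. Estimating such probabilities is one of the oldest tasks in approximate counting.

The basic quantity is the \emph{two-terminal reliability}
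\[
  R(s,t)=\Pr[\,\text{there is a path of open arcs from $s$ to $t$}\,],
\]
where each arc $e$ of a directed graph is open independently with probability $p_e$. Computing it exactly is $\#\mathsf P$-complete~\cite{Val79}, even on acyclic graphs~\cite{PB83}. Direct simulation estimates it to small additive error. However, $R(s,t)$ can be exponentially small, and then simulation gives no relative approximation.

Fully polynomial randomized approximation schemes (FPRASs) were first found for the all-terminal problems: by Karger~\cite{Kar01} for unreliability, and by Guo and Jerrum~\cite{GJ19} for reliability. The two-terminal problem, raised in Kannan's survey~\cite{Kan94}, took longer. Acyclic graphs were handled through the FPRAS for counting the words of a nondeterministic automaton~\cite{ACJR21}; see also~\cite{FG24}. General graphs were settled in 2026 by Feng, Fu, and Guo~\cite{FFG26}, and a second algorithm follows from the FPRAS of Chen and Liu~\cite{CL26} for common bases of two matroids.

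These algorithms are sequential. The first version of~\cite{FFG26} anneals a Markov chain. The current version works through the vertices in roughly decreasing order of reliability, and each round restarts from samples made in earlier rounds. Reachability itself is in $\mathsf{NC}$, and additive estimation parallelizes trivially. It is therefore natural to ask whether the relative-error problem needs a long chain of dependent steps:
\begin{quote}
\centering
\emph{Can two-terminal reliability be approximated to relative error in polylogarithmic parallel time, using polynomially many processors?}
\end{quote}
This is an instance of a broader question, open for many problems, of when approximate counting and sampling can be done in $\mathsf{RNC}$~\cite{AHSS21,CLYZ25}.

\paragraph{Our results.}
We show that the answer is yes, with no restriction on the graph or on the arc probabilities.

\begin{theorem}[Informal]
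There is a randomized parallel algorithm which, given a network of description length $N$, terminals $s,t$, and $\eps>0$, outputs $\widehat R$ such that
\[
  (1-\eps)R(s,t)\le \widehat R\le(1+\eps)R(s,t)
\]
with probability at least $3/4$. It has depth $O(\log^4(N/\eps))$ and uses $\poly(N/\eps)$ processors. It also samples the network conditioned on $s$ reaching $t$, to within total variation distance $\eps$.
\end{theorem}

To our knowledge, this is the first approximation scheme for general graphs with polylogarithmic depth. The bounds count bit operations and hold however small $R(s,t)$ is. The polynomial that bounds the number of processors has large degree, so the algorithm does not compete with~\cite{FFG26} in total work.

The same bounds hold, for every fixed $k$, for the probability that $s$ reaches each of $k$ given terminals (Section~\ref{sec:terminals}). They also hold for undirected networks and for networks whose vertices fail (Section~\ref{sec:undirected}). Apart from standard parallel subroutines, the proofs use only the Harris and van den Berg--Kesten inequalities.

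\subsection{Technical overview}

Consider first a directed path with $K$ arcs, each open with probability $1/2$. Any interval $I$ of arcs must be entirely open for $s$ to reach $t$, and this happens with probability $2^{-|I|}$. We can build samples on a balanced binary tree of intervals. Each interval holds a pool of about $M$ partial configurations that pass its test. To obtain the pool of a parent, form all pairs from the pools of its two children, and keep each pair with probability $1/M$. All intervals of the same height are processed at once.

We apply this procedure in a weaker setting. The arcs are split into blocks $E_1,\dots,E_K$, the target event has probability about $2^{-K}$, and every interval $I$ of blocks has a test $X_I$ with
\[
  \Pr[X_I]\le B\,2^{-|I|}
\]
for some polynomial $B$. Passing the test of an interval implies passing the tests of its subintervals, and the target event implies all the tests. A pair is now kept only if it also passes the test of the parent.

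The slack $B$ is the main concern. An analysis that proceeds one height at a time can lose a factor $B$ at each height, which would require pools of size $B^{\Theta(\log K)}$. We instead expand the second moment of the final count directly. Two outputs are correlated only through the subtrees they share. If they share $j$ subtrees, the remaining blocks form at most $j+1$ intervals. Each of these intervals has its own test, whether or not it is a node of the tree. A shared subtree thus costs one factor $B$ and gains one factor $1/M$, so polynomial pools suffice.

\paragraph{General graphs.}
In a graph with cycles, there is no order of the arcs that every path respects. We obtain the blocks from the function $d(u,v)=\log_2(1/R(u,v))$, which satisfies the triangle inequality by Harris's inequality. Give each vertex $w$ a level close to $d(w,t)$, and group arcs by the level of their tails. A path from $s$ to $t$ may go up and down through the levels many times. Nevertheless, for each interval of levels it contains a subpath that stays within the interval and descends through nearly all of it. The existence of such a subpath is our test. The triangle inequality bounds its probability, and an error of $O(\log n)$ in the levels costs only a polynomial factor in $B$.

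\paragraph{Finding the levels.}
The levels depend on the reliabilities that we want to compute. We break this circularity by doubling. Suppose that we know $\min\{d(u,v),L\}$ for all pairs, to within $1$. A path from $u$ to a distant vertex must leave the ball of radius about $L$ around $u$. Splitting it at its first exit determines $\min\{d(u,v),2L\}$ to within $O(\log n)$. This is accurate enough to run the tree procedure for all pairs, which brings the error back to $1$. After $O(\log n)$ rounds, all distances are known.

\paragraph{Several terminals.}
A connection to $k$ terminals is witnessed by a tree made of at most $2k-1$ paths. Almost all of the probability comes from trees whose paths are nearly shortest for $d$. The regions available to two such paths can meet only near the start of one of them, since otherwise there would be a much cheaper tree. After discarding $O(\log(n/\eps))$ levels from each path, we can concatenate their level structures and use the same procedure.

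\subsection{Related work}

\paragraph{Network reliability.}
The closest work is that of Feng, Fu, and Guo~\cite{FFG26}. For $n$ vertices and $m$ links, their algorithm takes $\widetilde O(nm\eps^{-2})$ arithmetic operations on directed graphs and $\widetilde O(m+n^2\eps^{-2})$ on undirected graphs. Ordering vertices by reliability, reusing pools of samples, and applying Harris's inequality all appear there. Their samples are states of a search started at $s$, so each pool depends on all earlier ones. Our pools for disjoint intervals are independent, and the order is obtained by doubling. Splitting a rare event along level sets goes back to Kahn and Harris~\cite{KH51}. The first-exit inequality that we use is of the type introduced by Hammersley~\cite{Ham57} and Simon~\cite{Sim80}. The tree decomposition in Section~\ref{sec:terminals} follows the tree-graph inequalities of Aizenman and Newman~\cite{AN84}.

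\paragraph{Parallel counting and sampling.}
$\mathsf{RNC}$ samplers are known for arborescences~\cite{AHSS21}, for spin systems under Dobrushin-type conditions~\cite{LY22}, and for the ferromagnetic Ising model with external fields~\cite{CLYZ25}. Parallel annealing turns samplers for Gibbs distributions into counting algorithms~\cite{HKL26}. Several of these results parallelize a rapidly mixing local chain. For two-terminal reliability, Glauber dynamics is already exponentially slow on two disjoint paths~\cite{FFG26}.

\paragraph{Merging samples along a tree.}
Forming the product of two small sample sets and then shrinking it is an established technique. It appears in divide-and-conquer sequential Monte Carlo~\cite{LJN17}, and Corenflos, Chopin, and S\"arkk\"a~\cite{CCS22} use it to obtain a particle smoother of logarithmic depth. Their error bound for horizon $T$ carries a factor $T^{2+\log_2\Omega}$, where $\Omega$ bounds the merge weights. This is quasi-polynomial when $\Omega$ is polynomial. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} use the same product-and-reduce step, with Lewis weights, to estimate total variation distance. Second-moment bounds organized by shared subtrees appear in the approximation schemes for context-free grammars of Meel and de Colnet~\cite{MdC26} and of Vatsa and Eiers~\cite{VE26}. Lemma~\ref{lem:pool} is a bound of this kind. In those works, the input supplies the decomposition. Here it has to be found.

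\section{Preliminaries}

\subsection{Problem Setup}

The input is a directed multigraph $G=(V,E)$, distinct vertices $s,t$, and rational probabilities $p_e\in(0,1]$ written in binary. Its length is $N$. We take $1/\eps$ to be a positive integer. A \emph{configuration} is a vector $\omega\in\{0,1\}^E$ recording which arcs are open, and $P$ is the product measure on configurations. We write $u\leadsto v$ if there is an open path from $u$ to $v$, possibly of length zero. Logarithms have base $2$. Define
\[
  R(u,v)=\Pr[u\leadsto v],\qquad d(u,v)=\log\frac1{R(u,v)},\qquad d_L(u,v)=\min\{d(u,v),L\}.
\]

We may assume that $p_e\ge1/2$ for every arc. Indeed, write $p_e=2^{-a}p'$ with $p'\in(1/2,1]$, and replace $e$ by a directed path of $a+1$ arcs with probabilities $1/2,\dots,1/2,p'$. Declaring $e$ open when this whole path is open recovers the original model. Since $a$ is at most the bit length of $p_e$, the new graph has $n=O(N)$ vertices and $O(N)$ arcs. From now on, $d(u,v)\le1$ for every arc $(u,v)$, and every finite value of $d$ is at most $n-1$.

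Our algorithms are uniform randomized Boolean circuits of bounded fan-in. We use the standard facts that reachability, breadth-first distances, integer arithmetic, sorting, and prefix sums have circuits of polynomial size and log-squared depth~\cite{KR90}. We describe random choices as exact. Each can be simulated from fair bits, with the whole run changing by at most $\eps/100$ in total variation. Our error bounds leave room for this.

\subsection{Correlation Inequalities}

An event is \emph{increasing} if opening more arcs cannot destroy it. Increasing events $A_1,\dots,A_r$ \emph{occur disjointly} if there are pairwise disjoint sets of open arcs such that the $i$-th set alone guarantees $A_i$.

\begin{theorem}[Harris~\cite{Har60}; van den Berg and Kesten~\cite{BK85}]
\label{thm:correlation}
For increasing events $A_1,\dots,A_r$ under a product measure,
\[
  \Pr[A_1,\dots,A_r\text{ occur disjointly}]\le\prod_{i=1}^r\Pr[A_i]\le\Pr[A_1\cap\dots\cap A_r].
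\]
\end{theorem}

The second inequality gives $d(u,v)\le d(u,w)+d(w,v)$, and hence
\begin{equation}\label{eq:triangle}
  d_L(u,v)\le d(u,w)+d_L(w,v).
\end{equation}
For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ that receive an arc from $S$. Suppose that $u\in S$ and $v\notin S$. Cutting a simple open path from $u$ to $v$ at its first vertex outside $S$, and applying the first inequality, gives
\begin{equation}\label{eq:exit}
  R(u,v)\le\sum_{w\in\partial S}R(u,w)R(w,v).
\end{equation}

\section{Algorithm and Analysis}

The algorithm has two parts. The inner part estimates a rare event from a family of interval tests. The outer part constructs these tests for larger and larger ranges of $d$.

\subsection{The Parallel Algorithm}

Let $E$ be partitioned into blocks $E_1,\dots,E_K$, some of which may be empty. For an interval $I\subseteq[K]$, let $\omega_I$ be the restriction of $\omega$ to the blocks in $I$, and let $P_I$ be its law.

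\begin{definition}[Screen]
For $B\ge1$, a \emph{$B$-screen} is a family of events $X_I$, one for each nonempty interval $I\subseteq[K]$, such that $X_I$ depends only on $\omega_I$ and
\begin{enumerate}
\item[(S1)] $X_I\subseteq X_J$ whenever $J\subseteq I$;
\item[(S2)] $\Pr[X_I]\le B\,2^{-|I|}$.
\end{enumerate}
\end{definition}

\begin{algorithm}[H]
\caption{\textsc{Merge}}
\label{alg:merge}
\begin{algorithmic}[1]
\REQUIRE A $B$-screen on $K$ blocks, an event $F\subseteq X_{[K]}$, and $\theta,\eta\in(0,1)$.
\STATE Set $M=\lceil4KB^3/(\eta\theta^2)\rceil$. Fix a balanced binary tree of intervals with root $[K]$ and singleton leaves.
\STATE For every leaf $I$, draw $2M$ independent copies of $\omega_I$. Let the multiset $\C_I$ consist of those in $X_I$.
\FOR{each height from the bottom up, and all nodes $I$ of that height in parallel}
  \STATE Let $I_1,I_2$ be the children of $I$. For each pair of entries $(x_1,x_2)\in\C_{I_1}\times\C_{I_2}$ with $x_1x_2\in X_I$, put $x_1x_2$ into $\C_I$ independently with probability $1/M$.
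\ENDFOR
\RETURN the measure $\nu$ that gives mass $2^{-K}/M$ to each entry of $\C_{[K]}$ lying in $F$.
\end{algorithmic}
\end{algorithm}

If a pool ever has more than $2KMB/\eta$ entries, \textsc{Merge} \emph{aborts} and returns the zero measure. We write $|\nu|$ for the total mass of $\nu$.

\begin{definition}[Potential and crossing]
Let $D\ge0$ be an integer. A \emph{$D$-potential} is a function $\psi:V\to\mathbb Z_{\ge0}$ such that
\[
  \psi(x)-\psi(y)\le d(x,y)+D\qquad\text{for all }x,y\in V.
\]
We call $\psi(x)$ the \emph{level} of $x$. For $U\subseteq V$ and integers $a<b$, the \emph{crossing event} $Y_U(a,b)$ is the event that some open path starts at level at least $b-D$, ends at level at most $a$, and has all its vertices except the last in $U$ and at levels in $\{a+1,\dots,b\}$.
\end{definition}

Given a $D$-potential $\psi$ with $\psi(v)=0$, the call $\textsc{Estimate}(u,v,\psi,D,\theta,\eta)$ does the following. It sets $K=\psi(u)+1$. For $1\le i<K$, block $E_i$ consists of the arcs whose tail has level $i$, and $E_K$ contains all other arcs. If $I\setminus\{K\}=\{a+1,\dots,b\}$ is nonempty, then $X_I=Y_V(a,b)$. The event $X_{\{K\}}$ is the sure event. The call runs \textsc{Merge} on this family, with $B=2n^24^D$ and $F=\{u\leadsto v\}$.

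\begin{definition}[Table and extrapolation]
An \emph{$L$-table} is a function $\hat d:V\times V\to\{0,\dots,L\}$ that vanishes on the diagonal and satisfies $|\hat d-d_L|\le1$ everywhere. For $L\ge2$, put $S_u=\{w:\hat d(u,w)\le L-2\}$. The \emph{extrapolation} of $\hat d$ is
\[
  \tilde d(u,v)=
  \begin{cases}
    \hat d(u,v)&\text{if }v\in S_u,\\
    L+\min\bigl(\{L\}\cup\{\hat d(w,v):w\in\partial S_u\}\bigr)&\text{otherwise.}
  \end{cases}
\]
\end{definition}

\begin{algorithm}[H]
\caption{Parallel approximation of two-terminal reliability}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A network with all $p_e\ge1/2$, terminals $s\ne t$, and accuracy $\eps$.
\STATE If $G$ has no path from $s$ to $t$, return $0$.
\STATE Set $\Delta=\lceil\log n\rceil+3$, $\eta=\eps/(16n^3)$, and $L=2$. Set $\hat d(u,v)=1$ for $u\ne v$ and $\hat d(u,u)=0$.
\WHILE{$L<n$}
  \STATE Compute the extrapolation $\tilde d$ of $\hat d$.
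  \FOR{all $u\ne v$ in parallel}
    \STATE $\nu\leftarrow\textsc{Estimate}\bigl(u,v,\tilde d(\cdot,v),2\Delta,2^{-\Delta-3},\eta\bigr)$.
    \STATE $\hat d(u,v)\leftarrow$ an integer in $[0,2L]$ closest to $-\log\max\{|\nu|,2^{-2L}\}$.
  \ENDFOR
  \STATE $L\leftarrow2L$.
\ENDWHILE
\STATE $\nu\leftarrow\textsc{Estimate}\bigl(s,t,\hat d(\cdot,t),2,\eps/2,\eta\bigr)$.
\RETURN $\widehat R=|\nu|$ and a sample from $\nu/|\nu|$ (an arbitrary configuration if $\nu=0$).
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}[Correctness and Complexity]
\label{thm:main}
With probability at least $3/4$, the output of Algorithm~\ref{alg:main} satisfies $|\widehat R-R(s,t)|\le\eps R(s,t)$. If $R(s,t)>0$, the law of the returned configuration is within total variation distance $\eps$ of $P(\,\cdot\mid s\leadsto t)$. The algorithm has size $\poly(N/\eps)$ and depth $O(\log^4(N/\eps))$.
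\end{theorem}

As usual, the median of $O(\log(1/\delta))$ parallel runs reduces the failure probability to $\delta$. We begin with the guarantee for \textsc{Merge}.

\begin{lemma}[Pool Guarantee]
\label{lem:pool}
Let $(X_I)$ be a $B$-screen and let $F\subseteq X_{[K]}$. If \textsc{Merge} is run without the abort rule, then
\[
  \E\,\nu(x)=P(x)\quad\text{for all }x\in F,
  \qquad\text{and}\qquad
  \Var|\nu|\le\eta\,\theta^2\,4^{-K}.
\]
The abort rule changes the run with probability at most $\eta$. In particular, with the rule in force, $\bigl||\nu|-\Pr[F]\bigr|\le\theta2^{-K}$ with probability at least $1-2\eta$.
\end{lemma}

\begin{proof}
Ignore configurations of probability zero. For a node $I$ and $x\in X_I$, let $N_I(x)$ be the multiplicity of $x$ in $\C_I$, and put
\[
  \lambda_I(x)=M\,2^{|I|}P_I(x).
\]
Suppose that $I$ has children $I_1,I_2$, and write $x=x_1x_2$. By (S1), $x_1\in X_{I_1}$ and $x_2\in X_{I_2}$. Also, $\lambda_I(x)=\lambda_{I_1}(x_1)\lambda_{I_2}(x_2)/M$. The pools of the two children are independent. Given these pools, the variables $N_I(x)$ are independent binomials with $N_{I_1}(x_1)N_{I_2}(x_2)$ trials and success probability $1/M$.

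At a leaf, $\E N_I(x)=\lambda_I(x)$ by construction, so by induction this holds at every node. At the root it gives $\E\,\nu(x)=P(x)$. By (S2), it also gives $\E|\C_I|\le MB$. The tree has fewer than $2K$ nodes, so Markov's inequality and a union bound prove the claim about aborting.

For the variance, define
\[
  q_I(x,x')=\frac{\E[N_I(x)N_I(x')]}{\lambda_I(x)\lambda_I(x')}\qquad(x,x'\in X_I).
\]
The variance of a binomial is at most its mean. Hence, at an internal node,
\[
  q_I(x,x')\le q_{I_1}(x_1,x_1')\,q_{I_2}(x_2,x_2')+\frac{\mathbf 1[x=x']}{\lambda_I(x)}.
\]
At a leaf the counts are multinomial, and $q_I(x,x')\le1+\mathbf 1[x=x']/\lambda_I(x)$. Unrolling the recurrence gives
\begin{equation}\label{eq:expansion}
  q_{[K]}(x,x')\le\sum_{\mathcal S}\ \prod_{I\in\mathcal S}\frac{\mathbf 1[x_I=x'_I]}{\lambda_I(x_I)},
\end{equation}
where $\mathcal S$ ranges over all families of pairwise disjoint nodes, including the empty family.

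Put $Z=2^K|\nu|$ and $z=\E Z=2^K\Pr[F]$. By (S2), $z\le B$. We have
\[
  \E Z^2=\sum_{x,x'\in F}2^KP(x)\cdot2^KP(x')\cdot q_{[K]}(x,x').
\]
The empty family in~\eqref{eq:expansion} contributes $z^2$. Now fix a family $\mathcal S$ with $j\ge1$ members. The complement of its union consists of maximal intervals $J_1,\dots,J_r$, with $r\le j+1$. By (S1), every $x'\in F$ lies in each $X_{J_i}$. Therefore, for each fixed $x\in F$,
\[
  \sum_{x'\in F}2^KP(x')\prod_{I\in\mathcal S}\frac{\mathbf 1[x_I=x'_I]}{\lambda_I(x_I)}
  \le M^{-j}\prod_{i=1}^r2^{|J_i|}\Pr[X_{J_i}]
  \le M^{-j}B^{j+1}.
\]
There are at most $\binom{2K}{j}$ families with $j$ members. Summing over $x$ and $\mathcal S$, and using $M\ge2KB$, we obtain
\[
  \Var Z\le zB\left(\Bigl(1+\frac BM\Bigr)^{2K}-1\right)\le\frac{4KB^3}{M}\le\eta\theta^2.
\]
The last assertion follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}[Normalization]
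\label{lem:normalize}
Let $\nu$ be a random finite measure on a finite set, with mean $\mu\ne0$. Draw a point from $\nu/|\nu|$, or choose it arbitrarily if $\nu=0$. The law of this point is within total variation distance $\E\bigl||\nu|-|\mu|\bigr|/|\mu|$ of $\mu/|\mu|$.
\end{lemma}

\begin{proof}
Let $\rho$ be the law of the point given $\nu$, so that $\nu=|\nu|\rho$. For every set $A$,
\[
  \left|\rho(A)-\frac{\nu(A)}{|\mu|}\right|=\rho(A)\left|1-\frac{|\nu|}{|\mu|}\right|\le\frac{\bigl||\nu|-|\mu|\bigr|}{|\mu|}.
\]
Take expectations.
\end{proof}

We next show that crossing events form a screen.

\begin{lemma}[Level Crossings]
\label{lem:crossing}
Let $\psi$ be a $D$-potential, let $U\subseteq V$, and let $a<b$ be integers.
\begin{enumerate}
\item[(i)] Suppose that an open path starts at level at least $b-D$, ends at level at most $a$, and has all its vertices except the last in $U$. Then $Y_U(a,b)$ holds. In particular, $Y_U(a',b')\subseteq Y_U(a,b)$ whenever $a'\le a<b\le b'$.
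\item[(ii)] $\Pr[Y_U(a,b)]\le n^24^D2^{-(b-a)}$.
\end{enumerate}
Consequently, if $\psi(v)=0$, the family used by \textsc{Estimate} is a $2n^24^D$-screen, and $\{u\leadsto v\}\subseteq X_{[K]}$.
\end{lemma}

\begin{proof}
For (i), let the path be $x_0,\dots,x_r$. Let $j$ be the first index with $\psi(x_j)\le a$. Let $i\le j$ be the smallest index such that $\psi(x_\ell)\le b$ for all $i\le\ell<j$. The vertices $x_i,\dots,x_{j-1}$ lie in $U$ and have levels in $\{a+1,\dots,b\}$. If $i=0$, then $\psi(x_i)\ge b-D$ by hypothesis. Otherwise $\psi(x_{i-1})\ge b+1$. Since $d(x_{i-1},x_i)\le1$, this again gives $\psi(x_i)\ge b-D$. Thus $x_i,\dots,x_j$ witnesses $Y_U(a,b)$.

For (ii), the event implies $x\leadsto y$ for some $x,y$ with $\psi(x)\ge b-D$ and $\psi(y)\le a$. Each such pair has $d(x,y)\ge b-a-2D$. Take a union bound over at most $n^2$ pairs.

Finally, $Y_V(a,b)$ depends only on arcs whose tails have levels $a+1,\dots,b$. Part (i) gives (S1) and the inclusion $\{u\leadsto v\}\subseteq X_{[K]}$. Part (ii) gives (S2), with a factor $2$ to account for block $K$.
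\end{proof}

\begin{lemma}[Doubling the Range]
\label{lem:doubling}
Let $\hat d$ be an $L$-table with $L\ge2$. Its extrapolation $\tilde d$ takes values in $\{0,\dots,2L\}$, vanishes on the diagonal, and satisfies $|\tilde d-d_{2L}|\le\Delta$ everywhere.
\end{lemma}

\begin{proof}
The first two claims follow from the definition, since $u\in S_u$. If $w\in S_u$, then $d_L(u,w)\le L-1$, so
\[
  d(u,w)=d_L(u,w)=d_{2L}(u,w)\le L-1.
\]
This proves the error bound when $v\in S_u$.

Suppose that $v\notin S_u$. Every $w\in\partial S_u$ receives an arc from $S_u$, so $d(u,w)\le L$. It also has $\hat d(u,w)\ge L-1$, so $d(u,w)\ge L-2$. Let $m=\min_{w\in\partial S_u}d(w,v)$, with $m=\infty$ if $\partial S_u$ is empty. The triangle inequality and~\eqref{eq:exit} give
\[
  L+m-2-\log n\le d(u,v)\le L+m.
\]
Truncating at $2L$ shows that $d_{2L}(u,v)$ is within $2+\log n$ of $L+\min\{m,L\}$. The latter quantity is within $1$ of $\tilde d(u,v)$, because $|\hat d-d_L|\le1$.
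\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Correctness)]
The initial function $\hat d$ is a $2$-table. Suppose that an iteration begins with an $L$-table. By Lemma~\ref{lem:doubling} and~\eqref{eq:triangle}, each function $\tilde d(\cdot,v)$ is a $2\Delta$-potential that vanishes at $v$. By Lemmas~\ref{lem:pool} and~\ref{lem:crossing}, the call for $(u,v)$ satisfies
\[
  \bigl||\nu|-R(u,v)\bigr|\le2^{-\Delta-3}\,2^{-\tilde d(u,v)}\le\tfrac18\,2^{-d_{2L}(u,v)}
\]
except with probability $2\eta$. Note that $2^{-d_{2L}(u,v)}=\max\{R(u,v),2^{-2L}\}$. Hence $\max\{|\nu|,2^{-2L}\}$ is within a factor $1\pm1/8$ of $2^{-d_{2L}(u,v)}$. Taking logarithms and rounding gives an error of at most $\log(8/7)+1/2<1$. If all its calls succeed, the iteration therefore produces a $2L$-table.

The loop makes at most $n^3$ calls. With probability at least $1-\eps/8$, it ends with an $L$-table for some $L\ge n$. Condition on such a table. By~\eqref{eq:triangle}, $\hat d(\cdot,t)$ is a $2$-potential. Since $d(s,t)\le n-1$, the final call has
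\[
  2^{-K}=2^{-\hat d(s,t)-1}\le R(s,t).
\]
By Lemma~\ref{lem:pool}, its relative error is at most $\eps/2$, except with probability $2\eta$. The total failure probability is at most $\eps/8+2\eta\le9/64$.

For sampling, consider the final call without the abort rule. The mean of $\nu$ is $P$ restricted to $\{s\leadsto t\}$. The variance bound gives $\E\bigl||\nu|-R(s,t)\bigr|\le(\eps/2)R(s,t)$. Lemma~\ref{lem:normalize} now bounds the total variation error by $\eps/2$. An incorrect table and the abort rule add at most $\eps/8+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Complexity)]
Whether or not the tables are correct, every call has $K\le2n+1$ and $B\le2n^24^{2\Delta}=O(n^6)$. The values $1/\theta$ and $1/\eta$ are polynomial in $n/\eps$. Hence so are $M$ and the bound on the pool sizes.

Store a partial configuration as a bit vector indexed by $E$, with zeros outside its blocks. At a tree node, all pairs are handled simultaneously. Each needs a bitwise union, one random choice, and a reachability test in a subgraph. The surviving entries are then packed using prefix sums. One height of the tree thus has polynomial size and depth $O(\log^2(N/\eps))$.

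There are $O(\log n)$ heights per call and $O(\log n)$ successive rounds of calls. Extrapolation takes minima of $O(\log n)$-bit integers. The rounded logarithm is found by comparing the square of its argument with powers of two. These steps and the final draw have depth $O(\log^2(N/\eps))$ each. The total depth is $O(\log^4(N/\eps))$.
\end{proof}

\section{Extension to Several Terminals}
\label{sec:terminals}

Fix $k\ge1$. Given terminals $t_1,\dots,t_k$ different from $s$, let $F$ be the event that $s\leadsto t_i$ for every $i$. A reachability test decides whether $\Pr[F]=0$, so assume that $\Pr[F]>0$. Put $c^*=\log(1/\Pr[F])$. We first run the loop of Algorithm~\ref{alg:main}. Until the proof of Theorem~\ref{thm:terminals}, we assume that it has produced an $L$-table $\hat d$ with $L\ge n$.

\subsection{Skeletons and Tubes}

A \emph{skeleton} $\tau$ is a rooted tree whose nodes are labeled by vertices of $G$, with repetitions allowed. The root has label $s$, and every terminal occurs as a label. An edge $j$ of the tree, with parent label $u_j$ and child label $v_j$, is called a \emph{segment}. Define
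\[
  c(\tau)=\sum_jd(u_j,v_j),\qquad\hat c(\tau)=\sum_j\hat d(u_j,v_j),
\]
except that $\hat c(\tau)=\infty$ if $G$ has no path from $u_j$ to $v_j$ for some $j$. If $\tau$ has at most $2k$ segments, then $c(\tau)$ and $\hat c(\tau)$ are both infinite or differ by at most $2k$.

A skeleton is \emph{realized} if its segments can be joined by pairwise arc-disjoint open paths. By Theorem~\ref{thm:correlation}, every skeleton satisfies
\begin{equation}\label{eq:skeleton}
  \Pr[\tau\text{ is realized}]\le2^{-c(\tau)}\le\Pr[F].
\end{equation}
Let $\mathcal T$ be the set of skeletons with at most $2k-1$ segments, up to isomorphism. Adding nodes one at a time, by choosing a parent and a label, shows that $|\mathcal T|\le\Gamma:=(2kn)^{2k}$.

If $F$ holds, then some $\tau\in\mathcal T$ is realized. To see this, take a minimal open arborescence rooted at $s$ that contains the terminals. It has at most $k$ leaves and at most $k-1$ branching vertices. Cut it into paths at the terminals and the branching vertices. By~\eqref{eq:skeleton} and a union bound, the computable quantity $\hat c_0=\min_{\tau\in\mathcal T}\hat c(\tau)$ satisfies
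\[
  c^*-2k\le\hat c_0\le c^*+\log\Gamma+2k.
\]
Set
\[
  H=\lceil\log(16kn\Gamma/\eps)\rceil+4k,\qquad\Lambda=\hat c_0+H.
\]
For a skeleton $\sigma$ with at most $2k$ segments, it follows that
\begin{equation}\label{eq:threshold}
  \hat c(\sigma)\le\Lambda\ \Longrightarrow\ c(\sigma)\le c^*+2H,
  \qquad
  \hat c(\sigma)>\Lambda\ \Longrightarrow\ c(\sigma)\ge c^*+H-4k.
\end{equation}

We \emph{retain} the skeletons $\tau\in\mathcal T$ with $\hat c(\tau)\le\Lambda$. Let $\tau^{j,w}$ be obtained from $\tau$ by subdividing segment $j$ with a node labeled $w$. For a retained $\tau$, the \emph{tube} of segment $j$ is
\[
  U_j=\{w\in V:\hat c(\tau^{j,w})\le\Lambda\}.
\]
Let $F_\tau$ be the event that, for every $j$, some open path from $u_j$ to $v_j$ has all its vertices in $U_j$. These paths need not be disjoint. Let $F'\subseteq F$ be the union of the events $F_\tau$ over retained skeletons.

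\subsection{Screen Construction}

Fix a retained skeleton $\tau$. For each segment $j$, the function $\psi_j=\hat d(\cdot,v_j)$ is a $2$-potential. Put
\[
  K_j=\max\{0,\ \psi_j(u_j)-4H-3\},\qquad K_\tau=1+\sum_jK_j.
\]
For $1\le\ell\le K_j$, block $(j,\ell)$ consists of the arcs whose tail $w$ lies in $U_j$ and has $\psi_j(w)=\ell$. Lemma~\ref{lem:tubes} shows that these blocks are disjoint. Order them lexicographically, and put all remaining arcs in a last block.

An interval $I$ meets the blocks of segment $j$ in a range of levels $\{a_j+1,\dots,b_j\}$, which may be empty. Let $X_I$ be the intersection, over the nonempty ranges, of the crossing events $Y_{U_j}(a_j,b_j)$ for the potentials $\psi_j$.

\subsection{Approximation Guarantee and Complexity}

\begin{theorem}[Fixed Number of Terminals]
\label{thm:terminals}
For every fixed $k$, there is a randomized algorithm of size $\poly(N/\eps)$ and depth $O(\log^4(N/\eps))$ that estimates $\Pr[F]$ within a factor $1\pm\eps$ with probability at least $3/4$. If $\Pr[F]>0$, it also samples from $P(\,\cdot\mid F)$ to within total variation distance $\eps$. The degree of the polynomial is $O(k^2)$.
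\end{theorem}

\begin{lemma}[Tubes Capture the Event]
\label{lem:capture}
$\Pr[F\setminus F']\le(\eps/8)\Pr[F]$.
\end{lemma}

\begin{proof}
Suppose that $F\setminus F'$ holds, and choose $\tau\in\mathcal T$ realized by simple paths. Either $\hat c(\tau)>\Lambda$, or the path for some segment $j$ visits a vertex $w\notin U_j$. In the second case, $\tau^{j,w}$ is realized and $\hat c(\tau^{j,w})>\Lambda$. There are at most $2kn\Gamma$ skeletons of these two forms. By~\eqref{eq:skeleton} and~\eqref{eq:threshold}, the probability that one of them is realized is at most
\[
  2kn\Gamma\,2^{4k-H}\Pr[F]\le(\eps/8)\Pr[F].\qedhere
\]
\end{proof}

\begin{lemma}[Separation of Tubes]
\label{lem:tubes}
For each retained $\tau$, the blocks are disjoint and $(X_I)$ is a $2(16n^2)^{2k}$-screen. Moreover, $F_\tau\subseteq X_{[K_\tau]}$ and $2^{-K_\tau}\le2^{16kH}\Pr[F]$.
\end{lemma}

\begin{proof}
Suppose that $w\in U_i\cap U_j$ for two different segments $i,j$. After exchanging their names if necessary, segment $i$ does not lie below segment $j$ in $\tau$. In $\tau^{i,w}$, detach the child of segment $j$ from its parent and attach it to the new node. The result is a skeleton $\sigma$, and
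\[
  c(\sigma)=c(\tau^{i,w})+c(\tau^{j,w})-c(\tau)-d(u_j,w).
\]
By~\eqref{eq:skeleton}, both $c(\sigma)$ and $c(\tau)$ are at least $c^*$. By~\eqref{eq:threshold}, the first two terms on the right are each at most $c^*+2H$. Hence $d(u_j,w)\le4H$.

On the other hand, if $1\le\psi_j(w)\le K_j$, the potential inequality gives
\[
  d(u_j,w)\ge\psi_j(u_j)-\psi_j(w)-2\ge4H+1.
\]
Thus no vertex is the tail of arcs in blocks of two different segments, and the blocks are disjoint.

The crossing events that define $X_I$ therefore depend on disjoint sets of blocks within $I$, and so they are independent. Lemma~\ref{lem:crossing}(ii), with $D=2$, gives (S2). Lemma~\ref{lem:crossing}(i) gives (S1). It also gives $F_\tau\subseteq X_{[K_\tau]}$, because $\psi_j(u_j)\ge K_j$ and $\psi_j(v_j)=0$. Finally,
\[
  K_\tau\ge\hat c(\tau)-2k(4H+3)\ge c^*-2k(4H+4)\ge c^*-16kH.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminals}]
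Order the retained skeletons. As in Karp and Luby~\cite{KL85}, partition $F'$ into the events
\[
  F_\tau^*=F_\tau\setminus\bigcup_{\sigma<\tau}F_\sigma.
\]
Membership in $F^*_\tau$ is decided by polynomially many simultaneous reachability tests. For all retained $\tau$ in parallel, run \textsc{Merge} on the screen of $\tau$ and the event $F^*_\tau$, with
\[
  \theta=\frac{\eps\,2^{-16kH}}{8\Gamma},\qquad\eta=\frac{\eps}{64\Gamma}.
\]
Let $\nu$ be the sum of the returned measures. Output $|\nu|$ and a sample from $\nu/|\nu|$.

By Lemma~\ref{lem:tubes}, $\theta2^{-K_\tau}\le\eps\Pr[F]/(8\Gamma)$. By Lemma~\ref{lem:pool},
\[
  \bigl||\nu|-\Pr[F']\bigr|\le(\eps/8)\Pr[F]
\]
except with probability $2\eta\Gamma=\eps/32$. The table is incorrect with probability at most $\eps/8$. Together with Lemma~\ref{lem:capture}, this proves the estimation guarantee.

Without the abort rule, the mean of $\nu$ is $P$ restricted to $F'$. The variance bounds give
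\[
  \E\bigl||\nu|-\Pr[F']\bigr|\le(\eps/8)\Pr[F]\le(\eps/7)\Pr[F'].
\]
By Lemma~\ref{lem:normalize}, the sample is within $\eps/7$ of $P(\,\cdot\mid F')$. That distribution is within $\eps/8$ of $P(\,\cdot\mid F)$. An incorrect table and the abort rule add at most $\eps/8+\eps/64$.

For the complexity, $K_\tau=O(kn)$, and $\Gamma$, $B$, $1/\theta$, and $1/\eta$ are all at most $(2kn/\eps)^{O(k^2)}$. For fixed $k$, the calls add polynomial size and depth $O(\log^3(N/\eps))$ to the cost of computing the table.
\end{proof}

\section{Application to Undirected Networks}
\label{sec:undirected}

We finally allow undirected edges and vertex failures. Each vertex works independently with a given positive rational probability, and an open path may use only working vertices. Replacing an edge by two independent opposite arcs is known to preserve two-terminal reliability~\cite{Bal80}. For sampling, we need to carry out the underlying coupling in parallel.

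\begin{theorem}[Undirected Networks and Vertex Failures]
\label{thm:undirected}
The guarantees of Theorems~\ref{thm:main} and~\ref{thm:terminals} hold for directed and for undirected networks in which both links and vertices fail independently.
\end{theorem}

\begin{proof}
In a directed network, replace each vertex $v$ by an arc $(v^-,v^+)$ that is open when $v$ works. Replace each arc $(u,v)$ by $(u^+,v^-)$. Use the source $s^-$ and the terminals $t_i^+$. This gives a bijection between configurations that preserves probabilities and the connection event.

In an undirected network, loops are irrelevant and can be sampled separately. Replace every other edge by two independent opposite arcs, each with the probability of that edge. Given a configuration of this directed network, sort the vertices by their open distance from $s$, breaking ties by index and placing unreachable vertices last. Give each edge the state of its arc that leaves the earlier endpoint, and keep the vertex states. This map can be computed in depth $O(\log^2N)$.

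The map produces the correct product measure. Fix the vertex states and process the vertices in the sorted order. At each vertex, reveal its arcs to vertices that have not yet been processed. As in breadth-first search, the revealed states determine which vertex comes next. Each edge thus receives the state of a fresh arc, selected using only earlier observations. The edge states are therefore independent and have the right probabilities.

The map also preserves the set of vertices reachable from $s$. A vertex at distance $i+1$ receives an open arc from a vertex at distance $i$, and the corresponding edge is open. Conversely, an edge from a reachable vertex to an unreachable working vertex takes the state of the outgoing arc, which is closed.

The connection event consequently has the same probability in both models, and the map sends one conditional law to the other. Applying a map cannot increase total variation distance, so both guarantees carry over.
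\end{proof}

\end{document}
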